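\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{{\rm g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title[Strichartz estimates by reflection in a collar]{Strichartz estimates on manifolds with boundary by reflection in a thin collar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Strichartz estimates of Blair, Smith, and Sogge for the Schr\"odinger equation outside a non-trapping obstacle and on a compact manifold with boundary. It covers their whole range of exponents, in every dimension and for both Dirichlet and Neumann conditions. A solution of frequency $h^{-1}$ is reflected across the boundary only to depth $h^{2/3}$. The result solves the equation for a \emph{smooth} metric, up to an error controlled by one integration by parts, so the classical WKB parametrix is the only one needed.
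\end{abstract}

\maketitle

\section{Introduction}

\noindent
Consider a smooth Riemannian manifold $(\Omega,\g)$ of dimension $n\ge2$ with smooth boundary, and write $\Delta$ for its Dirichlet or Neumann Laplacian. The function $u=e^{it\Delta}f$ solves
$$
(i\partial_t+\Delta)u=0\,,\qquad u|_{t=0}=f\,,
$$
with the corresponding boundary condition. A Strichartz estimate for $u$ is a bound
\begin{equation}\label{stz}
\|u\|_{L^p([0,T];L^q(\Omega))}\le C\|f\|_{H^s(\Omega)}\,,
\end{equation}
where $\|f\|_{H^s(\Omega)}=\|(1-\Delta)^{s/2}f\|_{L^2(\Omega)}$. It is called scale invariant when
\begin{equation}\label{scaling}
s=\frac n2-\frac nq-\frac 2p\,.
\end{equation}

On $\R^n$ the scale invariant estimates hold whenever $p>2$, $2\le q<\infty$ and $s\ge0$; see Keel and Tao \cite{KeelTao}. Suppose instead that $\Omega$ is the exterior of a compact obstacle which is non-trapping, so that no generalized ray stays in a bounded set. Burq, G\'erard, and Tzvetkov \cite{BGText} proved a local smoothing estimate on such domains, and deduced Strichartz estimates with a loss of derivatives. The loss was reduced by Anton \cite{Anton}. For Dirichlet conditions, Planchon and Vega \cite{PV} obtained a scale invariant $L^4$ estimate from a bilinear virial identity, and Ivanovici \cite{Iv} obtained all non-endpoint estimates outside a strictly convex obstacle. For general obstacles, Blair, Smith, and Sogge \cite{BSS} proved the following theorem.

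\begin{theorem}\label{extthm}
Let $\mathcal K\subset\R^n$ be a compact non-trapping obstacle with smooth boundary, and give $\Omega=\R^n\setminus\mathcal K$ the Euclidean metric. Assume that $2<p\le\infty$, $2\le q<\infty$, and
\begin{equation}\label{range}
\frac3p+\frac2q\le1\quad\text{if } n=2\,,\qquad\quad
\frac1p+\frac1q\le\frac12\quad\text{if } n\ge3\,.
\end{equation}
Then \eqref{stz} holds with $s$ given by \eqref{scaling}, for either boundary condition and every finite $T$. In the Dirichlet case it also holds for $T=\infty$.
\end{theorem}

The same paper contains a companion result, in which the loss of $\frac1p$ derivatives is the one found in \cite{BGTcpt} on closed manifolds.

\begin{theorem}\label{cptthm}
Let $\Omega$ be compact, and let $p,q,s$ be as in Theorem \ref{extthm}. For either boundary condition and every finite $T$,
$$
\|e^{it\Delta}f\|_{L^p([0,T];L^q(\Omega))}\le C\|f\|_{H^{s+\frac1p}(\Omega)}\,.
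$$
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. The argument of \cite{BSS}, which to our knowledge has remained the only one, adapts the work of Smith and Sogge \cite{SS} on spectral clusters. It reflects both the solution and the metric across the boundary. The reflected metric is only Lipschitz, and it is regularized at a different scale for each angle of incidence. One then needs a wave packet parametrix for each regularization, bounds on the derivatives of its Hamiltonian flow, and the $V^2$ spaces of Koch and Tataru \cite{KT}. The angles are summed using the energy flux estimates of \cite[\S6]{SS}.

We avoid all of these steps by extending the metric smoothly. A solution $u$ of frequency $h^{-1}$ is reflected, and the reflected part is cut off at distance $a=h^{2/3}$ from the boundary. This produces two errors, both supported in a collar of width $a$. One comes from the difference between the smooth metric and the reflected one, and is acceptable because the collar is thin. The other comes from the cutoff. Its main term involves only the normal derivative of $u$, which is controlled in the collar by the Morawetz identity with multiplier $\arctan(x_n/a)\partial_n$, whatever the shape of the boundary. We are left with an inhomogeneous estimate for a smooth metric on $\R^n$. In its proof the angles are summed by a stopping time and H\"older's inequality, with no loss when equality holds in \eqref{range}.

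Several ideas are taken from earlier work. The dyadic decomposition into angles $\theta\ge h^{1/3}$, the use of time intervals of length $\theta$, and the gain of a power of $\theta$ that pays for their number are due to \cite{SS,BSS}. Those papers also measure errors in weighted $L^2$ norms near the boundary. The use of local smoothing to control cutoff errors goes back to Journ\'e, Soffer, and Sogge \cite{JSS} and to Staffilani and Tataru \cite{ST}. Frequency dependent collars were used by Ivanovici \cite{Ivballs} outside a ball, and by Blair \cite{Bl1,Bl2} for strictly concave boundaries. In particular, \cite{Bl2} proves a collar bound for the normal derivative, of the type in Lemma \ref{morawetz} below, as part of a finer microlocal estimate which is then combined with the wave packet parametrix. Time partitions adapted to the forcing term appear in Tataru \cite{Tat} and in \cite{KT}. The steps we believe to be new are the truncated reflection of Section \ref{collar} and the weighted summation of Section \ref{angular}.

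The proof is a sequence of reductions. Section \ref{prelim} passes from the two theorems to an estimate on a half-space, and Section \ref{collar} from the half-space to $\R^n$. Section \ref{angular} reduces the estimate on $\R^n$ to two bounds for solutions of the homogeneous equation, and these are proved in Section \ref{homog}.

We write $x=(x',x_n)$, $D=-i\partial$, and $\|\cdot\|$ for the $L^2$ norm in $x$. The parameter $h$ lies in $(0,1]$, and constants, including those implicit in $\lesssim$, never depend on it. We set
$$
\|u\|_{W^{k,r}_h(V)}=\sum_{j\le k}h^j\|\nabla^ju\|_{L^r(V)}\,,\qquad H^k_h=W^{k,2}_h\,.
$$
These spaces, like the usual $W^{k,r}(V)$, carry no boundary conditions. When no time interval is shown in a mixed norm such as $L^pL^q$, the interval is $[0,1]$. For $p=\infty$ both theorems are just Sobolev embedding, so we fix $p<\infty$ and $q,s$ as in Theorem \ref{extthm}. Then $q>2$ and $s>0$, and we put
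$$
\gamma=s+\tfrac1p=n\bigl(\tfrac12-\tfrac1q\bigr)-\tfrac1p\,.
$$

\section{Preliminary reductions}\label{prelim}

\noindent
The localization in this section follows the scheme of \cite{ST,BGText,BSS}. We first state the results that we quote. Apart from textbook facts, the only other one is the WKB parametrix on $\R^n$, which is recalled in Section \ref{homog}.

\smallskip
\noindent\emph{Local smoothing} \cite[Proposition 2.7 and Remark 2.9]{BGText}. If $\Omega$ is as in Theorem \ref{extthm} and $V\subset\Omega$ is open and bounded, then
\begin{equation}\label{smoothing}
\|e^{it\Delta}f\|_{L^2([0,T];W^{1,2}(V))}\lesssim\|f\|_{H^{1/2}(\Omega)}\,.
\end{equation}
For Dirichlet conditions the constant is independent of $T$. This is our only use of the non-trapping hypothesis.

\smallskip
\noindent\emph{The Littlewood--Paley inequality.} Let $\varphi\in C_c^\infty(\frac14,4)$ satisfy $\sum_{j\ge0}\varphi(4^{-j}\tau)=1$ for $\tau\ge1$. In the setting of either theorem,
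\begin{equation}\label{LP}
\|f\|_{L^q(\Omega)}^2\lesssim\sum_{j\ge0}\bigl\|\varphi\bigl(4^{-j}(1-\Delta)\bigr)f\bigr\|_{L^q(\Omega)}^2\,.
\end{equation}
This is the standard consequence of Gaussian heat kernel bounds \cite{Dav,CKO} and the spectral multiplier theorem \cite{DOS}; see \cite[\S2]{IP}.

\smallskip
\noindent\emph{Euclidean estimates.} Let $\Delta_0$ be the Laplacian on $\R^n$, and let $F(t,\cdot)$ be supported in a fixed ball. Then
\begin{equation}\label{flat}
\|e^{it\Delta_0}f\|_{L^p(\R;L^q)}\lesssim\|f\|_{H^s}\,,\qquad
\Bigl\|\int_\R e^{-it\Delta_0}F(t)\,dt\Bigr\|_{H^s}\lesssim\|F\|_{L^2(\R;H^{s-1/2})}\,.
\end{equation}
The first bound is \cite{KeelTao} with Sobolev embedding. The second is the dual form of local smoothing \cite{CS}. It holds globally in time for all $n\ge2$, by Plancherel's theorem in $t$ and the trace bound $\langle r\rangle^{2s}\int_{|\xi|=r}|\hat\phi|^2\,dS\lesssim r\|\phi\|^2_{H^{s-1/2}}$ for $\phi$ supported in the ball.

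\smallskip
\noindent\emph{The Christ--Kiselev lemma} \cite{CK}. Let $J$ be an interval, and $K(t,r):X\to Y$ a strongly continuous family of bounded operators between Banach spaces. If $F\mapsto\int_JK(t,r)F(r)\,dr$ has norm $M$ from $L^2(J;X)$ to $L^p(J;Y)$, where $p>2$, then the same integral restricted to $r<t$ has norm at most $C_pM$.

\smallskip
\noindent\emph{Elliptic regularity} \cite{ADN}. Let $V=\Omega$ in the compact case, and let $V$ be the intersection of $\Omega$ with a large ball in the exterior case. If $u$ is smooth and satisfies the boundary condition, then
\begin{equation}\label{elliptic}
\|u\|_{W^{2,r}_h(V)}\lesssim\|u\|_{L^r(\Omega)}+\|h^2\Delta u\|_{L^r(\Omega)}\,,\qquad 1<r<\infty\,.
\end{equation}

\smallskip
We now describe the model problem. Let $(\g^{ij}(x))_{i,j<n}$ be a smooth, real, positive definite matrix on $\R^n$, equal to the identity outside a compact set. Define
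\begin{equation}\label{PL}
P=D_n^2+\sum_{i,j<n}D_i\,\g^{ij}(x)D_j\,,\qquad L=D_t+hP\,.
\end{equation}

\begin{theorem}\label{halfthm}
For each $\eps>0$ there is a constant $C_\eps$ with the following property. If $w\in C_c^\infty\bigl((0,1)\times\overline{\R^n_+}\,\bigr)$, and either $w$ or $\partial_nw$ vanishes identically on $x_n=0$, then
$$
\|w\|_{L^pL^q}\le C_\eps h^{-\gamma}\bigl(\|w\|_{L^2H^2_h}+\|Lw\|_{L^2L^2}\bigr)+\eps\|w\|_{L^pW^{1,q}_h}\,,
$$
where the spatial norms are taken over $\R^n_+=\{x_n>0\}$.
\end{theorem}

In the rest of this section we deduce Theorems \ref{extthm} and \ref{cptthm} from Theorem \ref{halfthm}. Fix $1\le T<\infty$. Let $E_h$ be the spectral subspace of $h^2(1-\Delta)$ for the interval $[\frac14,4]$, and set
$$
A=\sup\bigl\{\|e^{it\Delta}f\|_{L^p([0,T];L^q(\Omega))}:f\in E_h,\ \|f\|\le1\bigr\}\,.
$$
This is finite by Sobolev embedding. By \eqref{LP} and Minkowski's inequality, it suffices to show that $A\lesssim h^{-s-1/p}$ in the compact case and $A\lesssim h^{-s}$ in the exterior case, the latter uniformly in $T$ for Dirichlet conditions.

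Let $u=e^{it\Delta}f$, with $f\in E_h$ and $\|f\|\le1$. Then $u$ is smooth up to the boundary. The function $h^2\Delta u$ and the time translates of $u$ are also solutions with data of norm $O(1)$ in $E_h$. Hence, with $I^*=[-T,2T]$, \eqref{elliptic} gives
\begin{equation}\label{bernstein}
\|u\|_{L^p(I^*;W^{1,q}_h(V))}\lesssim A\,,\qquad \sup_t\|u(t)\|_{H^2_h(V)}\lesssim1\,,
\end{equation}
with constants independent of $T$.

In the compact case put $\psi=1$. In the exterior case take $\psi\in C_c^\infty(\overline\Omega)$ equal to $1$ near $\partial\Omega$. Every point of $\supp\psi$ has a chart in $\overline{\R^n_+}$ in which $-\Delta$ equals an operator $P$ of the form \eqref{PL} plus first order terms. At a boundary point we use boundary normal coordinates and any smooth extension of the coefficients. At an interior point we use normal coordinates for a hypersurface through the point, and add a constant to $x_n$. Cover $\supp\psi$ by finitely many sets $\{\zeta=1\}$, where each $\zeta$ is a cutoff supported in such a chart and independent of $x_n$ near $x_n=0$. We take $V$ large enough that its closure contains these charts.

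Cover $[0,T]$ by $O(T/h)$ consecutive intervals $I_k$ of length $h/3$, and let $I_k^*=[t_k,t_k+h]\subset I^*$ have the same center as $I_k$. Take $\eta\in C_c^\infty(0,1)$ equal to $1$ on $[\frac13,\frac23]$, and apply Theorem \ref{halfthm} to
$$
w(t,x)=\eta(t)\zeta(x)u(t_k+ht,x)\,.
$$
The equation for $u$ shows that $\|Lw(t)\|\lesssim\|u(t_k+ht)\|_{H^1_h(V)}$. Returning to the original time variable and summing over the charts, we get
$$
\|\psi u\|_{L^p(I_k;L^q)}\le C_\eps h^{-s-\frac12}\|u\|_{L^2(I_k^*;H^2_h(V))}+C\eps\|u\|_{L^p(I_k^*;W^{1,q}_h(V))}\,.
$$
The $I_k^*$ have bounded overlap, so \eqref{bernstein} yields
\begin{equation}\label{near}
\|\psi u\|_{L^p([0,T];L^q)}\le C_\eps h^{-s-\frac12}\Bigl(\sum_k\|u\|^p_{L^2(I_k^*;H^2_h(V))}\Bigr)^{\frac1p}+C\eps A\,.
\end{equation}
Here $C$ and $C_\eps$ do not depend on $T$. We fix $\eps$ so that $C\eps\le\frac12$.

In the compact case each norm in the sum is $O(h^{1/2})$, by \eqref{bernstein}. Taking the supremum over $f$ gives $A\lesssim(T/h)^{1/p}h^{-s}$, which proves Theorem \ref{cptthm}.

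In the exterior case we claim that
\begin{equation}\label{allr}
\|u\|_{L^2(I^*;W^{r,2}(V))}\lesssim h^{\frac12-r}\,,\qquad r\ge0\,,
\end{equation}
for every choice of the ball defining $V$. For $r=1$ this is \eqref{smoothing}. For $r=0$, write $u=h^2(1-\Delta)\tilde u$, where $\tilde u$ is a solution with data of norm $O(1)$ in $E_h$. For $\phi\in C_c^\infty(\overline\Omega)$ and either boundary condition,
$$
\int_\Omega\phi|u|^2=h^2\int_\Omega\bigl(\phi\,\tilde u\,\bar u+\nabla\tilde u\cdot\nabla(\phi\bar u)\bigr)\,.
$$
By the case $r=1$, the integral of this over $I^*$ is $O(h)$, as claimed. Applying the case $r=0$ to the solutions $(h^2\Delta)^ju$ and using local elliptic regularity up to the boundary, we obtain \eqref{allr} for even integers $r$. Interpolation gives the remaining values.

Since $\ell^2\subset\ell^p$, the case $r=2$ bounds the first term on the right of \eqref{near} by a multiple of $h^{-s}$. The function $(1-\psi)u$ solves the Schr\"odinger equation on $\R^n$ with data of norm $O(h^{-s})$ in $H^s$, and with forcing term $-[\Delta,\psi]u$. This term is supported in a fixed ball, and by \eqref{allr} with $r=s+\frac12$ it has norm $O(h^{-s})$ in $L^2([0,T];H^{s-1/2})$. Duhamel's formula, \eqref{flat}, and the Christ--Kiselev lemma (applied with a frequency cutoff which is then removed) give
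$$
\|(1-\psi)u\|_{L^p([0,T];L^q)}\lesssim h^{-s}\,.
$$
Thus $A\le Ch^{-s}+\frac12A$. The constant depends on $T$ only through \eqref{smoothing}, so Theorem \ref{extthm} follows.

\section{Reflection in a collar}\label{collar}

\noindent
From now on $P$ and $L$ are given by \eqref{PL}, and
$$
a=h^{\frac23}\,,\qquad \rho(x)=\bigl(1+x_n^2/a^2\bigr)^{\frac12}\,.
$$
In this section we reduce Theorem \ref{halfthm} to the following estimate on $\R^n$, in which no boundary appears.

\begin{theorem}\label{wholethm}
Let $\sigma\in C_c^\infty(\R^n)$. If $v\in C^1([0,1];H^2(\R^n))$ and $Lv=F+G$, then
\begin{equation}\label{whole}
\|\sigma(hD)v\|_{L^pL^q}\le C_\sigma h^{-\gamma}\bigl(\|v\|_{L^\infty L^2}+\|G\|_{L^2L^2}+a^{\frac12}\|\rho F\|_{L^2L^2}\bigr)\,.
\end{equation}
\end{theorem}

The reduction rests on an inequality of Rellich--Morawetz type, which will be used again in Section \ref{homog}. Set $\|w\|_*=\|hD_nw\|+h^{1/3}\|w\|$.

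\begin{lemma}\label{morawetz}
Let $J$ be a compact interval and $w\in C^1(J;H^3(X))$, where $X$ is $\R^n$ or $\R^n_+$. In the second case assume that $w$ or $\partial_nw$ vanishes identically on $x_n=0$. Then
$$
\frac1a\int_J\|\rho^{-1}hD_nw\|^2\,dt\lesssim\max_{t\in\partial J}\|w\|\,\|w\|_*+\int_J\bigl(\|w\|_{H^1_h}^2+\|Lw\|\,\|w\|_*\bigr)\,dt\,.
$$
\end{lemma}

\begin{proof}
Let $m(x_n)=\arctan(x_n/a)$ and $Z=m\partial_n+\frac12m'$. Then
$$
|m|\le\tfrac\pi2\,,\qquad m'=a^{-1}\rho^{-2}\,,\qquad h^2|m'''|\lesssim h^2a^{-3}=1\,,\qquad \|hZw\|\lesssim\|w\|_*\,.
$$
Since $m(0)=0$, the operator $Z$ is skew-symmetric on $X$. From $\partial_tw=-ihPw+iLw$ we therefore get
\begin{equation}\label{virial}
\frac d{dt}\langle-ihZw,w\rangle=2h^2\Re\langle Pw,Zw\rangle-2\Re\langle Lw,hZw\rangle\,.
\end{equation}
Integration by parts gives
$$
2\Re\langle Pw,Zw\rangle=\int_X\Bigl(2m'|\partial_nw|^2-\tfrac12m'''|w|^2-m\sum_{i,j<n}(\partial_n\g^{ij})\,\partial_iw\,\partial_j\bar w\Bigr)dx\,.
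$$
When $X=\R^n_+$, each boundary term contains one of the factors $m(0)$, $m''(0)$, or $\bar w\,\partial_nw$, and so vanishes. After multiplication by $h^2$, the first term on the right equals $2a^{-1}\|\rho^{-1}hD_nw\|^2$, and the other two are $O(\|w\|^2_{H^1_h})$. Integrating \eqref{virial} over $J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{halfthm}, assuming Theorem \ref{wholethm}]
Let $M=\|w\|_{L^2H^2_h}+\|Lw\|_{L^2L^2}$. The function $w$ vanishes at $t=0$ and $t=1$, and $\langle Pw,w\rangle$ is real. The energy inequality and Lemma \ref{morawetz} thus give
\begin{equation}\label{wbounds}
\|w\|_{L^\infty L^2}+a^{-\frac12}\|\rho^{-1}hD_nw\|_{L^2L^2}\lesssim M\,.
\end{equation}

For $x_n<0$ let $w^\flat(t,x)=\mp w(t,x',-x_n)$, with the minus sign in the Dirichlet case and the plus sign in the Neumann case. Take $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, put $\chi_a(x_n)=\chi(x_n/a)$, and define
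$$
v=\begin{cases}w\,,&x_n\ge0\,,\\ \chi_aw^\flat\,,&x_n<0\,.\end{cases}
$$
By the boundary condition, $v$ and $\partial_nv$ are continuous across $x_n=0$. Hence $v\in C^1([0,1];H^2(\R^n))$, and $Lv$ can be computed separately on the two sides. Let $P^\flat$ be the operator \eqref{PL} with coefficients $\g^{ij}(x',-x_n)$. We find that $Lv=F+G$, where $G=Lw$ and $F=0$ for $x_n>0$, while for $x_n<0$
$$
G=\chi_a(Lw)^\flat\,,\qquad F=h\chi_a(P-P^\flat)w^\flat-h\chi_a''\,w^\flat-2h\chi_a'\,\partial_nw^\flat\,.
$$
On the support of $F$ we have $|x_n|\le a$. There $\rho\approx1$, and the differences $\g^{ij}(x',x_n)-\g^{ij}(x',-x_n)$ are $O(a)$ together with their $x'$ derivatives. Consequently
$$
\|\rho F\|\lesssim\bigl(ah^{-1}+ha^{-2}\bigr)\|w\|_{H^2_h}+a^{-1}\|\rho^{-1}hD_nw\|\,.
$$
The choice $a=h^{2/3}$ makes $ah^{-1}=ha^{-2}=a^{-1/2}$. By \eqref{wbounds}, the three norms on the right of \eqref{whole} then sum to $O(M)$, and so
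\begin{equation}\label{low}
\|\sigma(hD)v\|_{L^pL^q}\le C_\sigma h^{-\gamma}M\,.
\end{equation}

Finally, fix $\sigma_0\in C_c^\infty(\R^n)$ with $\sigma_0(0)=1$, and let $\sigma(\xi)=\sigma_0(\delta\xi)$. Then $\sigma(hD)$ is convolution with an approximate identity at scale $\delta h$. Since $h\le a$,
$$
\|v-\sigma(hD)v\|_{L^q}\le C\delta h\|\nabla v\|_{L^q}\le C'\delta\|w\|_{W^{1,q}_h}\,,
$$
with $C'$ independent of $\delta$. We take $\delta=\eps/C'$ and combine this with \eqref{low}.
\end{proof}

\section{Angular localization}\label{angular}

\noindent
We turn to Theorem \ref{wholethm}. Constants may now depend on $\sigma$. Let $\theta$ run over the numbers $2^jh^{1/3}$, $j\ge0$, up to the first one for which $\supp\sigma\subset\{|\xi_n|\le\theta\}$. Thus $\sum_\theta\theta\lesssim1$. Take $\beta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Set $\beta_\theta=\beta$ if $\theta=h^{1/3}$, and $\beta_\theta(r)=\beta(r)-\beta(2r)$ otherwise. Define
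$$
B_\theta=\beta_\theta(hD_n/\theta)\,\sigma(hD)\,,\qquad \tB_\theta=\tilde\beta_\theta(hD_n/\theta)\,\tilde\sigma(hD)\,.
$$
Here $\tilde\sigma$ and $\tilde\beta_\theta$ are real functions in $C_c^\infty$, equal to $1$ on the supports of $\sigma$ and $\beta_\theta$. For all $\theta>h^{1/3}$ we use the same $\tilde\beta_\theta$, and take it to vanish near $0$. Then
$$
\sum_\theta B_\theta=\sigma(hD)\,,\qquad \tB_\theta B_\theta=B_\theta\,.
$$

\begin{lemma}\label{commlemma}
Let $b\in C_c^\infty(\R)$ and $\sigma_1\in C_c^\infty(\R^n)$. Then, uniformly in $\theta$,
$$
\theta\,\bigl\|[hP,\,b(hD_n/\theta)\sigma_1(hD)]f\bigr\|\lesssim\|b'(hD_n/\theta)f\|+\theta\|f\|\,.
$$
\end{lemma}

\begin{proof}
Put $N=\theta/h$, and let $\hat k=b$. For a function $c$ with two bounded derivatives,
$$
[c,b(D_n/N)]f(x)=\int Nk(Ny)\bigl(c(x)-c(x',x_n-y)\bigr)f(x',x_n-y)\,dy\,.
$$
The difference in parentheses is $y\,\partial_nc(x)+O(y^2)$, and $yk$ has Fourier transform $ib'$. Hence
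$$
N\bigl\|[c,b(D_n/N)]f\bigr\|\lesssim\|b'(D_n/N)f\|+N^{-1}\|f\|\,.
$$
Write $h^2P=\sum_{|\alpha|\le2}c_\alpha(x)(hD)^\alpha$, where the $c_\alpha$ and their derivatives are bounded uniformly in $h$. Then $\theta$ times the commutator in the lemma equals
$$
\sum_\alpha N\,[c_\alpha,b(D_n/N)]\,(hD)^\alpha\sigma_1(hD)+\theta\,b(D_n/N)\,[hP,\sigma_1(hD)]\,.
$$
The operator $[hP,\sigma_1(hD)]$ is uniformly bounded on $L^2$ by the semiclassical calculus. Since $N^{-1}\le\theta^2\lesssim\theta$, the lemma follows.
\end{proof}

Let $U(t)=e^{-ithP}$, a unitary group on $L^2(\R^n)$. The following bounds are proved in Section \ref{homog}.

\begin{theorem}\label{homthm}
Uniformly in $\theta$ and in intervals $J$ of length at most $\theta$,
\begin{align}
\|\tB_\theta U(t)f\|_{L^pL^q}&\lesssim h^{-\gamma}\theta^{\frac1p}\|f\|\,,\label{homstz}\\
\|\rho^{-1}\tB_\theta U(t)f\|_{L^2(J;L^2)}&\lesssim(a/\theta)^{\frac12}\|f\|\,.\label{homsm}
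\end{align}
\end{theorem}

The second bound reflects the fact that a ray at angle $\theta$ crosses the collar in time $a/\theta$.

\begin{proof}[Proof of Theorem \ref{wholethm}, assuming Theorem \ref{homthm}]
Normalize the sum of the three norms on the right of \eqref{whole} to be $1$. The function $v_\theta=B_\theta v$ satisfies
$$
Lv_\theta=F_\theta+G_\theta\,,\qquad F_\theta=B_\theta F\,,\qquad G_\theta=B_\theta G+[hP,B_\theta]v\,.
$$
We measure the forcing on an interval $J\subset[0,1]$ by
$$
e_\theta(J)=\int_J\Bigl(\frac a\theta\,\|\rho F_\theta\|^2+\theta\,\|G_\theta\|^2\Bigr)dt\,.
$$
Lemma \ref{commlemma} and Plancherel's theorem give $\sum_\theta\theta^2\|G_\theta\|^2\lesssim\|G\|^2+\|v\|^2$. The commutator $[x_n/a,B_\theta]$ is a Fourier multiplier of size $O(h/(a\theta))=O(h^{1/3}/\theta)$, which is square summable in $\theta$. Since $\|\rho f\|^2=\|f\|^2+\|(x_n/a)f\|^2$, it follows that $\sum_\theta\|\rho F_\theta\|^2\lesssim\|\rho F\|^2$. Therefore
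\begin{equation}\label{total}
\sum_\theta\theta\,e_\theta([0,1])\lesssim1\,.
\end{equation}

Now let $J=[t',t'']\subset[0,1]$ have length at most $\theta$. For $t\in J$,
$$
v_\theta(t)=U(t-t')v_\theta(t')+i\int_{t'}^tU(t-r)\bigl(\tB_\theta F_\theta+G_\theta\bigr)(r)\,dr\,.
$$
We have $\|G_\theta\|_{L^1(J;L^2)}\le e_\theta(J)^{1/2}$, and the dual of \eqref{homsm} is
$$
\Bigl\|\int_JU(-r)\tB_\theta\Phi(r)\,dr\Bigr\|\lesssim(a/\theta)^{\frac12}\|\rho\Phi\|_{L^2(J;L^2)}\,.
$$
Hence, for some constant $C_0$,
\begin{equation}\label{drift}
\bigl|\,\|v_\theta(t)\|-\|v_\theta(t')\|\,\bigr|\le C_0\,e_\theta(J)^{\frac12}\,,\qquad t\in J\,.
\end{equation}
Next apply $\tB_\theta$, which fixes $v_\theta$, to Duhamel's formula. We use \eqref{homstz}, together with Minkowski's inequality for the term $G_\theta$, and with the dual bound above and the Christ--Kiselev lemma for the term $F_\theta$. This gives
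\begin{equation}\label{short}
\|v_\theta\|_{L^p(J;L^q)}\lesssim h^{-\gamma}\theta^{\frac1p}\bigl(\|v_\theta(t')\|+e_\theta(J)^{\frac12}\bigr)\,.
\end{equation}

It remains to sum over intervals and angles. Introduce the weights
$$
\mu_\theta(t)=\bigl(\|v_\theta(t)\|^2+\theta\bigr)^{\frac12}\,,\qquad\text{so that}\qquad\sup_t\sum_\theta\mu_\theta(t)^2\lesssim1\,.
$$
At each time, the Littlewood--Paley inequality in $x_n$ and H\"older's inequality give
\begin{equation}\label{holder}
\|\sigma(hD)v\|_{L^q}^p\lesssim\Bigl(\sum_\theta\|v_\theta\|_{L^q}^2\Bigr)^{\frac p2}\le\Bigl(\sum_\theta\mu_\theta^2\Bigr)^{\frac p2-1}\sum_\theta\mu_\theta^{2-p}\|v_\theta\|_{L^q}^p\,.
\end{equation}
We claim that, for each $\theta$,
\begin{equation}\label{claim}
\int_0^1\mu_\theta^{2-p}\|v_\theta\|_{L^q}^p\,dt\lesssim h^{-\gamma p}\Bigl(\int_0^1\mu_\theta^2\,dt+\theta\,e_\theta([0,1])+\theta\Bigr)\,.
\end{equation}
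By \eqref{total}, the sum over $\theta$ of the right side is $O(h^{-\gamma p})$. The theorem will thus follow from \eqref{holder} and \eqref{claim}.

To prove \eqref{claim}, fix $\theta$ and set $t_0=0$. Given $t_k<1$, let $t_{k+1}$ be the largest $t\le\min(1,t_k+\theta)$ for which
$$
C_0\,e_\theta([t_k,t])^{\frac12}\le\tfrac12\mu_\theta(t_k)\,.
$$
Unless $t_{k+1}=1$, the interval $J_k=[t_k,t_{k+1}]$ satisfies
\begin{equation}\label{alternative}
|J_k|=\theta\qquad\text{or}\qquad 4C_0^2\,e_\theta(J_k)=\mu_\theta(t_k)^2\,.
\end{equation}
Since $\mu_\theta^2\ge\theta$, the process reaches $1$ in finitely many steps. By \eqref{drift} we have $\frac12\mu_\theta(t_k)\le\mu_\theta\le\frac32\mu_\theta(t_k)$ on $J_k$, and so \eqref{short} gives
$$
\int_{J_k}\mu_\theta^{2-p}\|v_\theta\|_{L^q}^p\,dt\lesssim h^{-\gamma p}\,\theta\,\mu_\theta(t_k)^2\,.
$$
In the two cases of \eqref{alternative}, $\theta\mu_\theta(t_k)^2$ is bounded by a multiple of $\int_{J_k}\mu_\theta^2\,dt$ and of $\theta\,e_\theta(J_k)$, respectively. For the last interval it is $O(\theta)$. Summing over $k$ proves \eqref{claim}.
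\end{proof}

\section{Homogeneous estimates}\label{homog}

\noindent
We finish by proving Theorem \ref{homthm}. We may assume that $\|f\|=1$.

Consider first \eqref{homsm}. If $\theta=h^{1/3}$ then $|J|\le\theta=a/\theta$, and the bound follows from unitarity. If $\theta>h^{1/3}$, then $b(r)=\tilde\beta_\theta(r)/r$ belongs to $C_c^\infty(\R)$. Set
$$
w=b(hD_n/\theta)\,\tilde\sigma(hD)\,U(t)f\,,\qquad\text{so that}\qquad hD_nw=\theta\,\tB_\theta U(t)f\,.
$$
At each time $\|w\|_{H^1_h}\lesssim1$ and $\|w\|_*\lesssim\theta$, while Lemma \ref{commlemma} gives $\|Lw\|\lesssim\theta^{-1}$. Lemma \ref{morawetz} on $\R^n$ now yields
$$
a^{-1}\theta^2\,\|\rho^{-1}\tB_\theta U(t)f\|^2_{L^2(J;L^2)}\lesssim\theta+|J|\le2\theta\,,
$$
which is \eqref{homsm}.

For \eqref{homstz} we use the WKB parametrix for the smooth operator $P$; see \cite[\S2]{BGTcpt} or \cite[Chapter 10]{Zw}. There is $\tau\in(0,1]$, depending only on $P$ and $\tilde\sigma$, such that for $|t|\le\tau$ the operator $U(t)\tilde\sigma(hD)$ has kernel
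\begin{equation}\label{wkb}
(2\pi h)^{-n}\int e^{i(\phi(t,x,\xi)-y\cdot\xi)/h}\,\alpha(t,x,\xi;h)\,d\xi\,,
\end{equation}
up to an operator of norm $O(1)$ from $L^1$ to $L^\infty$. The amplitude $\alpha$ is supported in a fixed ball in $\xi$, and
$$
\phi(t,x,\xi)=x\cdot\xi-t\Bigl(\xi_n^2+\sum_{i,j<n}\g^{ij}(x)\xi_i\xi_j\Bigr)+t^2\phi_2(t,x,\xi)\,.
$$
On that ball, $\alpha$ and $\phi_2$ are uniformly bounded together with all their $\xi$ derivatives. After decreasing $\tau$, the Hessian of $t^{-1}\phi$ in $\xi$ is uniformly negative definite there, and hence so is its Hessian in $\xi'$.

Stationary phase in $\xi$ bounds \eqref{wkb} by a multiple of $h^{-n}\langle t/h\rangle^{-n/2}$. Composing on the right with $\tilde\beta_\theta(hD_n/\theta)$ multiplies the amplitude by $\tilde\beta_\theta(\xi_n/\theta)$. Stationary phase in $\xi'$ alone, followed by integration over $|\xi_n|\lesssim\theta$, bounds this second kernel by a multiple of $h^{-n}\theta\langle t/h\rangle^{-(n-1)/2}$. Both bounds are $\gtrsim1$, so they absorb the remainder. Since $\tilde\beta_\theta(hD_n/\theta)$ and $\tB_\theta$ are uniformly bounded on $L^1$ and $L^\infty$, we conclude that
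$$
\|\tB_\theta U(t)\tB_\theta\|_{L^1\to L^\infty}\lesssim h^{-n}\min\Bigl(\theta\langle t/h\rangle^{-\frac{n-1}2},\ \langle t/h\rangle^{-\frac n2}\Bigr)\,,\qquad|t|\le\tau\,.
$$

If $n\ge3$, the first entry of the minimum is at most $\theta h/|t|$. If $n=2$, the geometric mean of the two entries with weights $\frac23$ and $\frac13$ is at most $(\theta h/|t|)^{2/3}$. Define $\kappa>0$ by $\kappa(1-\frac2q)=\frac2p$. Condition \eqref{range} says precisely that $\kappa\le1$ when $n\ge3$, and $\kappa\le\frac23$ when $n=2$. The minimum is also at most $1$, so in every dimension it is at most $(\theta h/|t|)^\kappa$. Interpolation with the $L^2$ bound gives
$$
\|\tB_\theta U(t)\tB_\theta\|_{L^{q'}\to L^q}\lesssim h^{-n(1-\frac2q)}\bigl(\theta h/|t|\bigr)^{\frac2p}=h^{-2\gamma}\,\theta^{\frac2p}\,|t|^{-\frac2p}\,,\qquad|t|\le\tau\,.
$$
Since $2<p<\infty$ and $\tB_\theta$ is self-adjoint, the $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give \eqref{homstz} on $[0,\tau]$. The group property extends it to $[0,1]$. This proves Theorem \ref{homthm}, and with it Theorems \ref{extthm} and \ref{cptthm}.\qed

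\end{document}
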